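\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Divergence Rates and Nonexistence Results\\
for Equations of Korteweg-de Vries Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We consider the formal solution $\sum u_n(x)t^n$ of the Korteweg-de Vries
(KdV) equation $u_t=uu_x+u_{xxx}$ for an arbitrary holomorphic germ $u_0$.
We prove a nonlinear Cauchy-Hadamard formula: the coefficients grow at the
exact rate $(n!)^2(27/R^3)^n$, where $R$ is the radius of the largest disk
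about the origin in which $-u_0/6$ is a meromorphic Schr\"odinger potential
without monodromy. When $R=\infty$, we relate the rate to the growth of the
tau function. In particular, the Gevrey order is exactly $(2d-2)/(d+2)$ for
polynomials of degree $d\ge2$, and exactly $2$ for transcendental entire
data. We also treat the nonintegrable equations $u_t=f(u)u_x+u_{xxx}$ with
$f$ a polynomial of degree at least $3$. For these, no nonconstant rational,
trigonometric or elliptic datum gives a holomorphic solution. None of the
results requires a sign condition.
\begin{center}
AMS Nos: 35Q53, 35C10, 35A10, 34M35
\end{center}

\section{Introduction}
The Korteweg-de Vries (KdV) equation has a strong form of the Painlev\'e
property: a solution that is holomorphic near one point of $\Complex^2$
continues meromorphically to all values of $x$ \cite{dom10,dom12}. For this
reason the initial value problem
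\begin{equation}
\left\{\begin{array}{l}
u_t=uu_x+u_{xxx}\\
u(x,0)=u_0(x),
\end{array}\right.
\label{kdv}
\end{equation}
with $u_0$ holomorphic at the origin, rarely has a holomorphic solution. It
always has a unique formal solution
\begin{equation}
u(x,t)=\sum_{n=0}^\infty u_n(x)t^n .
\label{formal}
\end{equation}
Joshi, Petersen and Schubert \cite{jps} proved that this series diverges if
$u_0$ has nonnegative Taylor coefficients and is not linear. Our aim is to
find how fast it diverges, with no hypothesis on $u_0$.

We measure the rate by the numbers
\[
\theta_s=\limsup_{n\to\infty}
\left(\frac{|u_n(0)|+|u_n'(0)|+|u_n''(0)|}{(n!)^s}\right)^{1/n},
\qquad s\ge0 .
\]
The Gevrey order of (\ref{formal}) is the infimum of the $s$ with
$\theta_s<\infty$. The three series $u,u_x,u_{xx}$ at $x=0$ determine the
formal solution. So, by the Cauchy-Kovalevskaya theorem in the variable $x$,
(\ref{kdv}) has a solution holomorphic near the origin if and only if
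$\theta_0<\infty$.

The answer is expressed through $q=-u_0/6$ and the linear equation
\begin{equation}
\psi''=(q+z^2)\psi .
\label{schr}
\end{equation}
A meromorphic function $q$ in a disk is {\em monodromy-free} if all solutions
of (\ref{schr}) are meromorphic there for every $z\in\Complex$. By a theorem
of Duistermaat and Gr\"unbaum \cite{dg}, this holds if and only if at each
pole $a$ there is an integer $\ell\ge1$ such that
\begin{equation}
q=\frac{\ell(\ell+1)}{(x-a)^2}+\sum_{j\ge0}c_j(x-a)^j,\qquad
c_1=c_3=\dots=c_{2\ell-1}=0 .
\label{dg}
\end{equation}
Let $R\in(0,\infty]$ be the radius of the largest disk $|x|<R$ to which $q$
has a monodromy-free extension. By (\ref{dg}) there is a unique holomorphic
function $\tau$ in this disk with
\[
u_0=12(\log\tau)'',\qquad \tau(0)=1,\quad\tau'(0)=0 .
\]
Our principal theorem is the following.

\begin{theorem}\label{main}
For every $u_0$ holomorphic at the origin,
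\[
\theta_2=\frac{27}{R^3}.
\]
In particular, $\theta_2=0$ if and only if $R=\infty$.
\end{theorem}

The next two theorems describe the slower rates.

\begin{theorem}\label{order}
Let $0\le s<2$ and $\gamma=3/(2-s)$.
\begin{enumerate}
\item If $\theta_s<\infty$, then $R=\infty$ and
$\log|\tau(x)|\le C(1+|x|)^{2\gamma}$. If $s>0$ and $\theta_s=0$, then
$\log^+|\tau(x)|=o(|x|^{2\gamma})$.
\item If $R=\infty$ and $\log|\tau(x)|\le C(1+|x|)^{\gamma}$, then
$\theta_s<\infty$.
\item Statement (ii) is false for every exponent larger than $\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{entire}
Suppose that $R=\infty$ and that $u_0$ has finitely many poles; for instance,
let $u_0$ be entire.
\begin{enumerate}
\item If $u_0$ is transcendental, then $\theta_s=\infty$ for all $s<2$.
\item If $u_0$ is rational and $u_0\sim cx^d$ at infinity, with $c\ne0$ and
$d\ge2$, then $0<\theta_s<\infty$ for $s=(2d-2)/(d+2)$.
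\item If $u_0$ is rational and $u_0=O(x)$ at infinity, then (\ref{kdv}) has a
solution holomorphic near the origin.
\end{enumerate}
\end{theorem}

These theorems give the exact rate for all the data of \cite{jps}. Entire
data are covered by Theorem \ref{entire}. Suppose instead that $u_0$ has
nonnegative Taylor coefficients and a finite radius of convergence $R_0$. By
Pringsheim's theorem, $R_0$ is a singular point. It is not of the form
(\ref{dg}), because $u_0\ge0$ on $[0,R_0)$. Hence $R=R_0$ and
$\theta_2=27/R_0^3$.

The example $u_0=c/(a-x)^2$ shows why $R$ differs in general from the radius
of convergence. It was treated in \cite{jps} for $c>0$ and $c=-12$. If
$c=-6\ell(\ell+1)$ with $\ell$ an integer, then $R=\infty$ and
(\ref{formal}) converges. For every other complex $c$ we have
$\theta_2=27/|a|^3$.

For the linear equation $u_t=u_{xxx}$, the Cauchy-Hadamard formula gives
$\theta_2=27/R_0^3$, and a holomorphic solution exists exactly when $u_0$ is
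entire and $\log|u_0|\le C(1+|x|)^{3/2}$. By Theorem \ref{order}, the same
bound on $\tau$ guarantees existence for monodromy-free KdV data, and $3/2$
is the best exponent. On the other hand, $u_0=x$ has a solution although its
$\tau$ has order $3$. So the growth of $\tau$ alone cannot decide existence.
Polynomial data attain the exponent $2\gamma$ in (i) whenever it is an
integer.

The closest earlier work is Domrin's local inverse scattering theory. He
proved that the holomorphic Cauchy problem is solvable if and only if the
formal scattering data of $u_0$ are of Gevrey class $1/3$
\cite{dom10,dom12}, and he related the theory to trivial monodromy
\cite{dom16}. He also showed that the tau function is entire when the
scattering data are of Gevrey class less than $1$, and discussed its possible
order \cite{dom21}. The case $s=0$ of Lemma \ref{transfer} below is a scalar
form of his criterion, and the use of Gevrey scattering data is his idea.
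What we add is an identity between the exact types for all $s>0$, and their
evaluation in terms of $u_0$ itself.

On the side of divergence, \L ysik \cite{lys} proved that (\ref{formal}) has
Gevrey order at most $2$, with equality for a datum of the form $c/(1+x^2)$.
Theorem \ref{main} gives $\theta_2=27$ for every $c\ne0$. Other lower bounds,
for specially chosen data or under positivity assumptions, are in
\cite{bh,gar,hhp,hp}. Estimates comparing the space and time derivatives of a
solution are used in control theory \cite{lrr}. We know of no earlier formula
for the rate that is valid for all data.

The positivity method of \cite{jps} does not need integrability, while the
inverse scattering method does not need positivity. Our last theorem needs
neither. It concerns
\begin{equation}
\left\{\begin{array}{l}
u_t=f(u)u_x+u_{xxx}\\
u(x,0)=u_0(x).
\end{array}\right.
\label{gkdv}
\end{equation}

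\begin{theorem}\label{general}
Let $f$ be a complex polynomial of degree $p\ge1$, and let $u_0$ be
nonconstant and holomorphic at $0$. Then (\ref{gkdv}) has no solution
holomorphic near the origin in each of the following cases:
\begin{enumerate}
\item $p\ge3$ and $u_0$ is a rational function of $x$, a rational function of
$e^{cx}$, or an elliptic function;
\item $u_0$ is a polynomial in $e^{cx}$ and $e^{-cx}$;
\item $u_0$ is a polynomial of degree $d$, and $pd\ge2$.
\end{enumerate}
\end{theorem}

The condition $p\ge3$ in (i) is sharp, because of the solitons
$12\,\mathrm{sech}^2(x+4t)$ for $f=u$ and $\sqrt6\,\mathrm{sech}(x+t)$ for
$f=u^2$. The theorem applies to the real datum $\cos x$ and $f=u^p$ for every
$p$, including the multiples of four, which are not covered by the real
examples of \cite{hp}. We do not treat the Kadomtsev-Petviashvili equation,
which is also studied in \cite{jps}.

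Theorems \ref{main}--\ref{general} are proved in Sections 2--5, in that
order. The letter $C$ denotes constants that may change from line to line.

\section{Proof of Theorem \ref{main}}
The Riccati equation $m_x+m^2=q+z^2$ has a unique formal solution
\[
m=z+\mu,\qquad \mu(x,z)=\sum_{k\ge1}m_k(x)z^{-k}.
\]
Its coefficients satisfy $2m_{k+1}=-m_k'-\sum_{i+j=k}m_im_j$, and they begin
with
\begin{equation}
m_1=q/2,\qquad m_2=-q'/4,\qquad m_3=(q''-q^2)/8 .
\label{first}
\end{equation}
For a sequence $Y=(Y_k)$, or a series with these coefficients, put
\[
T_\sigma(Y)=\limsup_{k\to\infty}\bigl(|Y_k|/(k!)^\sigma\bigr)^{1/k},
\qquad\sigma\ge0 .
\]
This number is unchanged by a shift of the index. For a sum or product of two
series it is at most the larger of their two values. We write $\mu_k=m_k(0)$,
and $T_\sigma(\mu)$ refers to this sequence.

The proof has three steps. We first express $\theta_s$ through the $\mu_k$.
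We then show that $T_1(\mu)\le1/(2R)$, and finally that
$T_1(\mu)\ge1/(2R)$.

\subsection{The Riccati Coefficients}
We begin with a standard property of Gevrey series.

\begin{lemma}\label{comp}
If $\Phi$ is holomorphic at $0$, the series $Y$ has no constant term, and
$\sigma>0$, then $T_\sigma(\Phi\circ Y)\le T_\sigma(Y)$.
\end{lemma}
\pf Let $B>T_\sigma(Y)$ and $\omega_k=B^k\bigl((k+l)!/l!\bigr)^\sigma$. Since
$\omega_{j+k}\ge\omega_j\omega_k$, the norm $\|Y\|=\sum|Y_k|/\omega_k$ is
submultiplicative. By dominated convergence, $\|Y\|\to0$ as $l\to\infty$. So
$\|\Phi\circ Y\|<\infty$ for some $l$, which gives
$T_\sigma(\Phi\circ Y)\le B$. \eop

\begin{lemma}\label{transfer}
Let $\alpha=(s+1)/3$. If $s>0$, then
\[
\theta_s=8\cdot3^{s+1}\,T_\alpha(\mu)^3 .
\]
Also, $\theta_0<\infty$ if and only if $T_{1/3}(\mu)<\infty$.
\end{lemma}
\pf In this proof only, $q$ stands for the whole formal series $-u/6$, so
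that $q_t=q_{xxx}-6qq_x$ and the $m_k$ are formal series in $t$. Put
$r=m_t-\bigl((4z^2-2q)m+q_x\bigr)_x$. The Riccati equation gives
\[
r_x+2mr=q_t-q_{xxx}+6qq_x=0 .
\]
The highest power of $z$ in this identity shows that $r=0$. That is,
\[
\mu_t=(4z^2-2q)(q-2z\mu-\mu^2)-2q_x(z+\mu)+q_{xx}.
\]
By (\ref{first}), the coefficient of $z^{-k}$, $k\ge1$, reads
$\partial_tm_k=-8m_{k+3}+E_k$, where
\[
E_k=8m_1m_{k+1}+8m_2m_k-4\sum_{i+l=k+2}m_im_l+4m_1\sum_{i+l=k}m_im_l .
\]
At $x=t=0$, set $c_{n,k}=8^{-n}|\partial_t^nm_k|$ and
$e_{n,k}=8^{-n-1}|\partial_t^nE_k|$. Then
\begin{equation}
|c_{n+1,k}-c_{n,k+3}|\le e_{n,k}.
\label{chain}
\end{equation}

Give $c_{n,k}$ the weight $3n+k+1$. Fix $\lambda>0$ with $\lambda\ne1$, and
put
\[
X_j=\sum_{3n+k+1=j}\lambda^nc_{n,k},\qquad j\ge2 .
\]
The first term of this sum has $n=0$ and equals $|\mu_{j-1}|$. The last term
has $k\in\{1,2,3\}$. Let $Y_j$ be the first term if $\lambda<1$, and the last
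term if $\lambda>1$. By (\ref{chain}), any other term is at most
$\min(\lambda,1/\lambda)$ times its neighbour on the side of $Y_j$, plus an
error. Summing, we obtain
\begin{equation}
X_j\le C\Bigl(Y_j+\sum_{3n+k+4=j}\lambda^ne_{n,k}\Bigr),
\label{xy}
\end{equation}
where $C$ depends only on $\lambda$.

Expand $\partial_t^nE_k$ by the Leibniz rule. This bounds the last sum by a
sum of products of two or three factors $\lambda^{n_i}c_{n_i,k_i}$, whose
weights $j_i$ add up to $j$. Each ordered product determines $n$ and $k$, and
its coefficient is at most $Cn!/\prod n_i!$. Since $j_i\ge3n_i$,
\[
\left(\frac{n!}{\prod n_i!}\right)^3\le\frac{(3n)!}{\prod(3n_i)!}
\le\frac{j!}{\prod j_i!}.
\]
So the series $X=\sum X_jw^j/(j!)^{1/3}$ and $Y=\sum Y_jw^j/(j!)^{1/3}$
satisfy $X\ll C(Y+X^2+X^3)$, where $\ll$ compares coefficients. Let $\Phi(y)$
be the holomorphic solution of $\Phi=C(y+\Phi^2+\Phi^3)$ with $\Phi(0)=0$.
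Induction on $j$ gives $X\ll\Phi\circ Y$. Thus $X$ converges if $Y$ does, and
for $s>0$ Lemma \ref{comp} gives $T_{s/3}(X)\le T_{s/3}(Y)$.

Let $L$ be the value of $T_\alpha$ on the sequence of the $c_{n,k}$ with
$k\le3$, indexed by weight. For $s>0$ we have shown that
$\lambda^{1/3}L\le T_\alpha(\mu)$ when $\lambda<1$, and that
$T_\alpha(\mu)\le\lambda^{1/3}L$ when $\lambda>1$. Hence $L=T_\alpha(\mu)$.
For $s=0$ the two numbers are finite together. Finally, Stirling's formula
and (\ref{first}) give
\[
8\cdot3^{s+1}L^3=\max_{k\le3}T_s\bigl(m_k|_{x=0}\bigr)=\theta_s ,
\]
where $T_s$ is applied to series in $t$. \eop

\subsection{The Upper Bound}
We realise $m(0,z)$ as the common asymptotic series of functions that are
defined in sectors and have exponentially small differences. The coefficients
are then estimated by the classical Cauchy-Heine argument \cite{bal}.

\begin{lemma}\label{wheel}
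Let $0<\delta\le1/10$ and $Q>0$, and let $q$ be monodromy-free near the disk
$|x|\le r$. Let $b_1,\dots,b_J$ divide the circle $|x|=r$ into consecutive
arcs of length at most $\delta r$. If $|q|\le Q^2$ on the circle and on the
segments $[0,b_j]$, then
\[
|\mu_k|\le\Bigl(\frac Q\delta\Bigr)^{k+1}
+\frac{J\,k!}{\bigl((2-6\delta)r\bigr)^{k+1}},\qquad k\ge1 .
\]
\end{lemma}
\pf Indices are taken modulo $J$. Let $\psi_j$ solve (\ref{schr}) with
$\psi_j(b_j)=1$ and $\psi_j'(b_j)=z$, where $z$ lies in
\[
S_j=\{z:\ |z|\ge Q/\delta,\ |\arg(-zb_j)|\le\delta\}.
\]
On the segment $x=(1-y/r)b_j$, $0\le y\le r$, the function
$p=\psi_j'/\psi_j-z$ satisfies
\[
\frac{dp}{dy}=\frac{b_j}{r}\,(2zp+p^2-q),\qquad p|_{y=0}=0 .
\]
Here $\Re(2zb_j/r)\le-|z|$. As long as $|p|\le Q$, variation of constants
gives $|p|\le2Q^2/|z|<Q$. So $|p|\le Q\le\delta|z|$ on the whole segment.
Therefore $M_j(z)=\psi_j'(0)/\psi_j(0)-z$ is holomorphic on $S_j$, and
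\begin{equation}
|M_j|\le Q,\qquad |\psi_j(0)|\ge e^{(1-2\delta)r|z|}.
\label{grow}
\end{equation}

The difference between $p$ and $\sum_{k\le n}m_k(x)z^{-k}$ is bounded at
$y=0$. It solves a linear equation with coefficient $2zb_j/r+O(1)$ and
forcing term $O(z^{-n})$. So it is $O(z^{-n-1})$ at $y=r$. Thus $M_j$ has the
asymptotic expansion $\mu(0,z)$, uniformly in $S_j$.

Now let $z\in S_j\cap S_{j+1}$. The solutions are single-valued, so we may
compute the Wronskian of $\psi_j$ and $\psi_{j+1}$ by continuing $\psi_{j+1}$
along the arc from $b_{j+1}$ to $b_j$. There the vector $(\psi,\psi'/z)$
solves a linear system whose matrix has norm at most $2|z|$, in the maximum
norm. The Wronskian is therefore at most $2|z|e^{2\delta r|z|}$ in modulus.
Dividing by $\psi_j(0)\psi_{j+1}(0)$ and using (\ref{grow}), we get
\begin{equation}
|M_j-M_{j+1}|\le2|z|e^{-(2-6\delta)r|z|}.
\label{jump}
\end{equation}

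Define $M$ on $|z|\ge Q/\delta$ to be $M_j$ between the central rays of $S_j$
and $S_{j+1}$. The integral of $Mz^{k-1}/(2\pi i)$ over a large circle tends
to $\mu_k$. Move each of its $J$ arcs to $|z|=Q/\delta$ by Cauchy's theorem.
Then (\ref{grow}) and (\ref{jump}) give
\[
|\mu_k|\le Q\Bigl(\frac Q\delta\Bigr)^k
+\frac J\pi\int_0^\infty y^ke^{-(2-6\delta)ry}\,dy ,
\]
which implies the lemma. \eop

Take any $r<R$ such that $q$ has no pole on $|x|=r$. There are finitely many
poles inside, so the segments can be chosen to avoid them. Lemma \ref{wheel}
gives $T_1(\mu)\le1/((2-6\delta)r)$. Letting $\delta\to0$ and $r\to R$, we
find
\begin{equation}
T_1(\mu)\le1/(2R).
\label{upper}
\end{equation}

\subsection{The Lower Bound}
Consider the Borel transform
\[
\phi(w)=\frac12\sum_{k\ge1}\mu_k\frac{(-w)^k}{k!},
\]
whose radius of convergence is $1/T_1(\mu)$. Up to normalisation, $\phi'$ is
Simon's $A$-amplitude \cite{sim}. We recover $q$ from $\phi$ by the
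Gelfand-Levitan equation \cite{mar} and Dyson's determinant formula
\cite{dys}. We derive them here for complex germs.

\begin{lemma}\label{gl}
Suppose that $\phi$ is holomorphic in $|w|<2r$. Then $R\ge r$, and for
$|x|<r$ we have $\tau(x)=\det(I+\cF_x)$, where $\cF_x$ is the integral
operator on $[0,1]$ with kernel
\[
x\bigl[\phi(x(\eta+\eta'))-\phi(x|\eta-\eta'|)\bigr].
\]
\end{lemma}
\pf The Goursat problem
\[
G_{xx}-G_{yy}=q(x)G,\qquad G(x,x)=\frac12\int_0^xq,\qquad G(x,-x)=0
\]
has a solution holomorphic near the origin, obtained by successive
approximation. Integration by parts shows that
\begin{equation}
\Psi(x,z)=e^{zx}+\int_{-x}^xG(x,y)e^{zy}\,dy
\label{psi}
\end{equation}
solves (\ref{schr}), with $\Psi=1$ and $\Psi_x=z$ at $x=0$.

For a germ $g(w)$, let $\cL g=\sum_{j\ge0}g^{(j)}(0)z^{-j-1}$. This formal
Laplace transform is injective and turns convolutions into products. It
satisfies
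\begin{equation}
z\cL g=g(0)+\cL g',\qquad (\cL g)(-z)=-\cL[g(-w)](z).
\label{rules}
\end{equation}
Put
\[
A(x,z)=1+\cL[G(x,x-w)],\qquad B(x,z)=\cL[G(x,w-x)].
\]
Both functions in brackets solve $g_{xx}+2g_{xw}=qg$. By (\ref{rules}) and
the boundary values of $G$, both $A$ and $B$ solve $Z_{xx}+2zZ_x=qZ$. This
equation can be written as $(\partial_x+2z+\mu)(Z_x-\mu Z)=0$. The highest
power of $z$ then shows that
\begin{equation}
A_x=\mu A,\qquad B_x=\mu B .
\label{ab}
\end{equation}
At $x=0$, the rules (\ref{rules}) and $G(0,0)=0$ give
\[
A(z)+B(-z)=1,\qquad A_x(z)+zA(z)+B_x(-z)-zB(-z)=z .
\]
By (\ref{ab}), the second identity is $m(z)A(z)+m(-z)B(-z)=z$. Solving these
two equations, still at $x=0$, we find
\[
A(z)=\frac{2z-\mu(-z)}{m(z)-m(-z)},\qquad
B(z)=\frac{-\mu(-z)}{m(z)-m(-z)} .
\]
Since $\cL\phi=\mu(0,-z)/(2z)$, we have $B=-(\cL\phi)(A-B)$ at $x=0$. By
(\ref{ab}) the same holds for all small $x$. Invert $\cL$, put $w=x+y$, and
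write $K(x,y)=G(x,y)-G(x,-y)$. The result is
\begin{equation}
G(x,y)=-\phi(x+y)+\int_{-x}^y\phi(y-y')K(x,y')\,dy' .
\label{gk}
\end{equation}
Subtract the same equation with $-y$ in place of $y$, and use that $K$ is odd
in $y$. For small $0\le y\le x$ this gives
\begin{equation}
K(x,y)+F(x,y)+\int_0^xK(x,y')F(y',y)\,dy'=0,
\label{gle}
\end{equation}
where $F(x,y)=\phi(x+y)-\phi(|x-y|)$.

The Fredholm determinant $\Delta(x)=\det(I+\cF_x)$ is holomorphic in $|x|<r$,
and $\Delta(0)=1$. For small $x>0$ it is the determinant of the kernel $F$ on
$[0,x]$. Differentiating the Fredholm series shows that $\Delta'/\Delta$ is
the value at $(x,x)$ of the kernel of $(I+F)^{-1}F$. By (\ref{gle}), this
value is $-K(x,x)=-\frac12\int_0^xq$. Hence $\Delta'(0)=0$ and
$q=-2(\log\Delta)''$. In particular, $q$ is meromorphic in $|x|<r$.

Finally, put $y=x\eta$ in (\ref{gle}) and solve it by Fredholm's formulae.
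This continues $\Delta(x)K(x,x\eta)$ holomorphically to $|x|<r$, with values
in the continuous functions of $\eta$. By (\ref{gk}) the same is true of
$\Delta(x)G(x,x\eta)$ for $-1\le\eta\le1$. By (\ref{psi}), $\Delta(x)\Psi(x,z)$
is holomorphic for $|x|<r$ and all $z$. The solutions
$\Psi(x,z)+\Psi(x,-z)$ and $(\Psi(x,z)-\Psi(x,-z))/z$ form a basis for every
$z$, including $z=0$. So $q$ is monodromy-free in $|x|<r$, and $\tau=\Delta$.
\eop

Lemma \ref{gl} and (\ref{upper}) show that $T_1(\mu)=1/(2R)$. Lemma
\ref{transfer} with $s=2$ now gives $\theta_2=216/(2R)^3=27/R^3$. This proves
Theorem \ref{main}.

\section{Proof of Theorem \ref{order}}
Let $\alpha=(s+1)/3$, so that $\gamma=1/(1-\alpha)$. By Lemma \ref{transfer},
$\theta_s$ is finite if and only if $T_\alpha(\mu)$ is finite. We use
standard properties of trace class determinants \cite{trace}. If the
operators $A_n$ on $L^2(0,1)$ have rank one and summable norms, then
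\begin{equation}
\Bigl|\det\Bigl(I+\sum A_n\Bigr)\Bigr|\le\prod(1+\|A_n\|).
\label{rank}
\end{equation}
This follows by expanding the determinant in exterior powers, since
$|\det(\langle f_i,g_j\rangle)|\le\prod\|f_i\|\,\|g_i\|$.

\subsection{The Necessary Condition}
Suppose that $T_\alpha(\mu)<\infty$. The Taylor coefficients of $\phi$ are
then at most $C^k(k!)^{-1/\gamma}$ in modulus. So $\phi$ is entire, and
\begin{equation}
\log|\phi(w)|\le C(1+|w|)^\gamma .
\label{phigrow}
\end{equation}
Lemma \ref{gl} gives $R=\infty$. Put $v(w)=\phi(-w)-\phi(w)$ and split
$\cF_x=V+H$, where $V$ and $H$ have the kernels
\[
x\,v(x(\eta-\eta'))\,{\bf 1}_{\eta>\eta'}
\qquad\mbox{and}\qquad
x\bigl[\phi(x(\eta+\eta'))-\phi(x(\eta'-\eta))\bigr].
\]
Since $v(0)=0$, the Volterra operator $V$ is the product of the integration
operator and another Hilbert-Schmidt operator. So it is of trace class, and
$\det(I+V)=1$.

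Define $\tilde v$ by $1+\cL\tilde v=(1+\cL v)^{-1}$. Lemma \ref{comp} gives
$T_\alpha(\cL\tilde v)\le T_\alpha(\mu)$. Hence $\tilde v$ is entire and also
satisfies (\ref{phigrow}). The kernel of $(I+V)^{-1}-I$ is that of $V$ with
$\tilde v$ in place of $v$. So there is a number $N=N(x)$, with
$1\le N\le C(1+|x|)^\gamma$, such that $\|(I+V)^{-1}\|\le e^N$ and the kernel
of $H$ is bounded by $e^N$ for complex $|\eta|\le2$ and $0\le\eta'\le1$.

Taylor expansion in $\eta$ writes $H$ as a sum of operators of rank at most
one, with norms at most $e^N2^{-n}$, $n\ge0$. By (\ref{rank}),
\[
\log|\tau(x)|=\log\bigl|\det\bigl(I+(I+V)^{-1}H\bigr)\bigr|
\le\sum_{n\ge0}\log\bigl(1+e^{2N}2^{-n}\bigr)\le CN^2 .
\]
If $s>0$ and $\theta_s=0$, then $T_\alpha(\mu)=0$. In that case
$\log^+|\phi|$ and $\log^+|\tilde v|$ are $o(|w|^\gamma)$, and we can take
$N=o(|x|^\gamma)$. This proves (i).

\subsection{The Sufficient Condition}
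We apply Lemma \ref{wheel} on large circles. To keep away from the poles we
use an elementary estimate of Cartan type.

\begin{lemma}\label{weak}
Let $y_i$ be finitely many points on a line or a circle, with weights
$w_i>0$ of sum $W$. For $\Lambda>0$, the inequality
\[
\sum_i\frac{w_i^2}{\mathrm{dist}(y,y_i)^2}\le\Lambda^2W^2
\]
holds outside a set of length at most $4/\Lambda$. On a circle, distance
means arc length.
\end{lemma}
\pf Remove the intervals $\mathrm{dist}(y,y_i)<w_i/(\Lambda W)$, whose total
length is at most $2/\Lambda$. The integral of the sum over the remaining set
is at most $2\Lambda W^2$. Now apply Chebyshev's inequality. \eop

Assume the hypothesis of (ii), and let $r_0\ge1$. Let $a_i$ be the zeros of
$\tau$ in $|x|<4r_0$, repeated according to multiplicity. By Jensen's formula
there are at most $Cr_0^\gamma$ of them. Since $\gamma>1$, we also have
$\sum1/|a_i|\le Cr_0^{\gamma-1}$. The Poisson-Jensen formula in this disk,
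differentiated twice, gives
\[
|q(x)|\le2\sum_i|x-a_i|^{-2}+Cr_0^{\gamma-2},\qquad|x|\le2r_0 .
\]
We have the two lower bounds
\[
|x-a_i|\ge\frac{|a_i|}{\pi}\,\mathrm{dist}(\arg x,\arg a_i),\qquad
|x-a_i|\ge r_0\left|\frac{|x|}{r_0}-\frac{|a_i|}{r_0}\right| .
\]
Apply Lemma \ref{weak} with $\Lambda=200$, first to the arguments with
weights $1/|a_i|$, and then to the scaled moduli with weights $1/r_0$. We
obtain a direction in each of $200$ equal arcs, and a radius
$r\in[r_0,2r_0]$, such that $|q|\le Cr_0^{2\gamma-2}$ on the corresponding
segments and circle. So Lemma \ref{wheel} applies with $\delta=1/10$, $J=200$
and $Q=Cr_0^{\gamma-1}$. The choice $r_0=k^{1/\gamma}$ gives
$|\mu_k|\le C^kk^{(1-1/\gamma)k}=C^kk^{\alpha k}$. This proves (ii).

\subsection{Sharpness of the Exponent}
First we note that every entire $\phi$ with $\phi(0)=0$ comes from a germ
$q$, namely $q=-2(\log\det(I+\cF_x))''$. Indeed, $\mu_k$ is a nonzero
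multiple of $q^{(k-1)}(0)$ plus a polynomial in lower derivatives. So for
each $n$ there is a polynomial potential whose Borel transform agrees with
$\phi$ up to order $n$. The two determinants then agree up to order $n$. By
Lemma \ref{gl}, this polynomial agrees with $q$ up to order $n-2$. Hence the
Borel transform of $q$ agrees with $\phi$ up to order $n-1$, for every $n$.

Let $\rho>\gamma$ and $\beta=\rho/(\rho-1)$, and take
\[
\phi(w)=\sum_{j\ge0}e^{-2^{j\beta}}\bigl(\cosh(2^jw)-1\bigr).
\]
Then $R=\infty$, and the kernel of $\cF_x$ is
$\sum_j2xe^{-2^{j\beta}}\sinh(2^jx\eta)\sinh(2^jx\eta')$. By (\ref{rank}),
\[
\log|\tau(x)|\le\sum_{j\ge0}
\log\Bigl(1+2|x|\,e^{2^{j+1}|x|-2^{j\beta}}\Bigr).
\]
For large $|x|$, the terms with $2^j\le(4|x|)^{\rho-1}$ contribute
$O(|x|^\rho)$, and the others contribute $O(|x|)$. So
$\log|\tau|\le C(1+|x|)^\rho$.

For even $k\ge2$ we have $\mu_k=2\sum_je^{-2^{j\beta}}2^{jk}$. The term with
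$k^{1/\beta}/2<2^j\le k^{1/\beta}$ gives $\mu_k\ge(2e)^{-k}k^{k/\beta}$. Since
$1/\beta=1-1/\rho>\alpha$, we get $T_\alpha(\mu)=\infty$. Hence
$\theta_s=\infty$, which proves (iii).

\section{Proof of Theorem \ref{entire}}
Here $\tau$ is entire and has finitely many zeros.

\subsection{The Transcendental Case}
Suppose that $\theta_s<\infty$ for some $s<2$. By Theorem \ref{order}(i),
$\tau$ has finite order. Hadamard's theorem gives $\tau=P_1e^{P_2}$ with
polynomials $P_1,P_2$. Then $u_0$ is rational, which proves (i).

\subsection{The Rational Case}
Suppose that $u_0=O(x^d)$ at infinity, with $d\ge1$. Fix finitely many rays
from the origin which avoid the poles and have angular gaps at most $1/10$.
For large $r$, Lemma \ref{wheel} applies with $Q=Cr^{d/2}$. Taking
$r=k^{2/(d+2)}$, we get $T_\alpha(\mu)<\infty$ for $\alpha=d/(d+2)$. By Lemma
\ref{transfer}, $\theta_s<\infty$ for $s=(2d-2)/(d+2)$. The case $d=1$ is
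(iii).

In case (ii) we have $s>0$ and $2\gamma=d+2$. Also $\tau=P_1e^{P_2}$ with
$\deg P_2=d+2$, so $\log^+|\tau|$ is not $o(|x|^{2\gamma})$. Theorem
\ref{order}(i) shows that $\theta_s>0$.

\section{Proof of Theorem \ref{general}}
This section is independent of the previous ones. We assume that the formal
solution (\ref{formal}) of (\ref{gkdv}) converges near the origin, and we
carry the convergence to a pole of $u_0$. There the third derivative is a
small perturbation. We then show that the perturbation series contains the
divergent series of the first Painlev\'e equation.

\subsection{Convergence near a Pole}
In all cases $u_0$ is a meromorphic function on a sphere or torus $S$, on
which $d/dx$ is a holomorphic vector field. Choose a pole $P\in S$ of $u_0$,
and let $d$ be its order. As a local coordinate at $P$ we can take
\[
h=x-x_0,\qquad h=e^{\pm cx}\qquad\mbox{or}\qquad h=1/x .
\]
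Then $d/dx$ is a constant multiple of $h^\kappa d/dh$, with $\kappa=0,1,2$
respectively. Each of the hypotheses (i)--(iii) implies
\[
\nu:=pd+1-\kappa\ge1,\qquad N:=pd+2\kappa-2\ge1 .
\]
Put $a=f(u_0)$, $b=a''/a'$ and $\varepsilon=b^3/a'$. By the order of a
function we mean the lowest power of $h$ in its Laurent series at $P$. The
orders of $a$, $a'$, $b$ and $\varepsilon$ are exactly $-pd$, $-\nu$,
$\kappa-1$ and $N$.

\begin{lemma}\label{bw}
The series $h^du$ defines a holomorphic function of $(h,th^{-\nu})$ near
$(0,0)$.
\end{lemma}
\pf We use the Bernstein-Walsh argument. By the recursion for the $u_n$, each
of them is meromorphic on $S$. Its poles lie among those of $u_0$ and have
multiplicity at most $l(n+1)$, for a fixed integer $l$. Choose a nonconstant
meromorphic function $\chi$ on $S$ which vanishes at the poles of $u_0$ and
has its only pole at $x=0$. A polynomial in $1/x$, $1/(e^{cx}-1)$ or $\wp(x)$
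will do.

By assumption, $|u_n|\le C^{n+1}$ on a small closed disk about $x=0$. Apply
the maximum principle to $\chi^{l(n+1)}u_n$ outside this disk. It follows
that $|u_n|\le C^{n+1}$ on a small circle about $P$.

At $P$, the recursion shows that $u_n$ has order at least $-d-n\nu$. Indeed,
at each step the nonlinear term lowers this bound by at most $\nu$, and the
third derivative lowers it by at most $3-3\kappa=\nu-N$. So $h^{d+n\nu}u_n$
is holomorphic inside the small circle, and is bounded there by $C^{n+1}$.
\eop

We pass to the characteristic coordinates $(\xi,D)$ of $u_t=f(u)u_x$, given
by
\[
x=\xi-ta(\xi),\qquad D=1-ta'(\xi),
\]
and we write $u=u_0(\xi)+w$. We have $ta=(1-D)a/a'$, where $a/a'$ has order
$1-\kappa$. For each of the three coordinates $h$, the ratio $h(x)/h(\xi)$ is
therefore holomorphic in $(h(\xi),D)$ near $(0,1)$, and it equals $1$ at
$D=1$. Similarly, $th(x)^{-\nu}$ is holomorphic there and vanishes at $D=1$.
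From now on $h,u_0,a,b,\varepsilon$ are evaluated at $\xi$. Lemma \ref{bw}
shows that
\begin{equation}
h^dw=\sum_{k\ge0}W_k(D)h^k,\qquad |W_k(D)|\le C^{k+1},
\label{conv}
\end{equation}
for $D$ in a fixed neighbourhood of $1$.

\subsection{Divergence of the Dispersive Expansion}
In the new coordinates, $\partial_x$ becomes
\[
\cD=D^{-1}\bigl(\partial_\xi+b(D-1)\partial_D\bigr),
\]
and $\partial_t$ becomes $-a'\partial_D+a\cD$. Write $f(u)u_x$ as the
$x$-derivative of a primitive of $f$, and expand this primitive about $u_0$.
Then (\ref{gkdv}) becomes
\begin{equation}
-\frac{a'}{D}\,\partial_D(Dw)
=\cD\sum_{j=2}^{p+1}\frac{f^{(j-1)}(u_0)}{j!}\,w^j+\cD^3(u_0+w),
\qquad w|_{D=1}=0 .
\label{weq}
\end{equation}
The operator $\cD$ does not lower the order of vanishing at $D=1$. So
(\ref{weq}) has only one solution that is a power series in $D-1$ with formal
Laurent series in $h$ as coefficients.

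We construct this solution as a small dispersion expansion, of the kind used
in \cite{dub}. Put $w_0=u_0$. For $g\ge1$, define $w_g$ by $w_g|_{D=1}=0$ and
\begin{equation}
-\frac{a'}{D}\,\partial_D(Dw_g)
=\cD\sum_{j=2}^{p+1}\frac{f^{(j-1)}(u_0)}{j!}
\sum_{\substack{g_1+\dots+g_j=g\\ g_i\ge1}}w_{g_1}\cdots w_{g_j}
+\cD^3w_{g-1}.
\label{wg}
\end{equation}

\begin{lemma}\label{p1}
For $g\ge1$, $w_g$ is a polynomial in $1/D$ of degree $5g-1$ without constant
term. Its coefficients have order at least $gN-d$. The coefficient of
$D^{1-5g}$ is $\beta_g\varepsilon^gu_0'/b$, where $\beta_1=1$ and
\begin{equation}
\beta_g=(5g-6)(5g-4)\beta_{g-1}+\frac12\sum_{i=1}^{g-1}\beta_i\beta_{g-i},
\qquad g\ge2 .
\label{beta}
\end{equation}
\end{lemma}
\pf We use induction on $g$. For a function $r(\xi)$,
\begin{equation}
\cD(rD^{-i})=(r'-ibr)D^{-i-1}+ibrD^{-i-2}.
\label{act}
\end{equation}
So the right side of (\ref{wg}) is a finite sum of terms $rD^{-i}$ with
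$i\ge3$. Such a term contributes
\[
\frac{r}{(i-2)a'}\bigl(D^{1-i}-D^{-1}\bigr)
\]
to $w_g$, and no logarithm appears.

By (\ref{act}), $\cD$ adds at least $\kappa-1$ to the order in $h$. Division
by $a'$ adds $\nu$. The nonlinear terms of (\ref{wg}) thus contribute to
$w_g$ terms of order at least $-(p+1)d+gN+\kappa-1+\nu$. The last term
contributes order at least $(g-1)N-d+3(\kappa-1)+\nu$. Both numbers equal
$gN-d$.

The highest term of $\cD^3u_0$ is $3b^2u_0'D^{-5}$. So that of $w_1$ is
$(b^2u_0'/a')D^{-4}$, as claimed. For $g\ge2$, the right side of (\ref{wg})
has degree at most $5g$ in $1/D$. Only the last term and the terms with $j=2$
reach this degree. If $r_g$ denotes the coefficient of $D^{1-5g}$ in $w_g$,
we get
\[
a'r_g=(5g-6)(5g-4)b^3r_{g-1}+\frac{b\,f'(u_0)}{2}\sum_{i=1}^{g-1}r_ir_{g-i}.
\]
Since $a'=f'(u_0)u_0'$, the substitution $r_g=\beta_g\varepsilon^gu_0'/b$
gives (\ref{beta}). \eop

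Equation (\ref{beta}) is the well known recursion for the asymptotic series
of the first Painlev\'e equation. All its terms are positive, whatever $f$
and $u_0$ are, and it gives $\beta_g\ge(g!)^2$.

Since $N\ge1$, the sum $\sum_{g\ge1}w_g$ is a formal Laurent series in $h$.
It solves (\ref{weq}), so by uniqueness it is the expansion of $w$. By Lemma
\ref{p1}, $W_{gN}$ is then a polynomial of degree $5g-1$ in $1/D$. Its
leading coefficient is $c_1c_2^g\beta_g$, where $c_1\ne0$ and $c_2\ne0$ are
the leading Laurent coefficients of $u_0'/b$ and $\varepsilon$. Cauchy's
inequality on a small circle $|1/D-1|=\delta$, together with (\ref{conv}),
gives
\[
|c_1|\,|c_2|^g\,(g!)^2\le C^{gN+1}\delta^{1-5g}.
\]
This is false for large $g$, and Theorem \ref{general} is proved.

\begin{thebibliography}{99}
\bibitem{bal} W. Balser, {\it Formal Power Series and Linear Systems of
Meromorphic Ordinary Differential Equations}, Springer, 2000.
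\bibitem{bh} P. Byers and A. A. Himonas, Nonanalytic solutions of the KdV
equation, {\it Abstr. Appl. Anal.} (2004), no.~6, 453--460.
\bibitem{dom10} A. V. Domrin, Meromorphic extension of solutions of soliton
equations, {\it Izv. Math.} {\bf 74} (2010), 461--480.
\bibitem{dom12} A. V. Domrin, On holomorphic solutions of equations of
Korteweg-de Vries type, {\it Trans. Moscow Math. Soc.} {\bf 73} (2012),
193--206.
\bibitem{dom16} A. V. Domrin, Local inverse scattering, in {\it Geometric
Methods in Physics, XXXIV Workshop}, Birkh\"auser, 2016.
\bibitem{dom21} A. V. Domrin, Tau functions of solutions of soliton
equations, {\it Izv. Math.} {\bf 85} (2021), 367--387.
\bibitem{dub} B. Dubrovin, On Hamiltonian perturbations of hyperbolic systems
of conservation laws, II, {\it Comm. Math. Phys.} {\bf 267} (2006), 117--139.
\bibitem{dg} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations
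in the spectral parameter, {\it Comm. Math. Phys.} {\bf 103} (1986),
177--240.
\bibitem{dys} F. J. Dyson, Fredholm determinants and inverse scattering
problems, {\it Comm. Math. Phys.} {\bf 47} (1976), 171--183.
\bibitem{gar} M. D. Garay, A generalisation of the Cauchy-Kovalevskaia
theorem, arXiv:0710.1753.
\bibitem{hhp} H. Hannah, A. A. Himonas and G. Petronilho, Gevrey regularity
in time for generalized KdV type equations, {\it Contemp. Math.} {\bf 400},
Amer. Math. Soc., 2006.
\bibitem{hp} A. A. Himonas and G. Petronilho, Real-valued non-analytic
solutions for the generalized Korteweg-de Vries equation, {\it Proc. Amer.
Math. Soc.} {\bf 139} (2011), 2759--2766.
\bibitem{jps} N. Joshi, J. A. Petersen and L. M. Schubert, Nonexistence
results for the Korteweg-deVries and Kadomtsev-Petviashvili equations,
arXiv:solv-int/9905010.
\bibitem{lrr} C. Laurent, I. Rivas and L. Rosier, Exact controllability of
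anisotropic 1D partial differential equations in spaces of analytic
functions, arXiv:2502.03800.
\bibitem{lys} G. \L ysik, Non-analyticity in time of solutions to the KdV
equation, {\it Z. Anal. Anwend.} {\bf 23} (2004), 67--93.
\bibitem{mar} V. A. Marchenko, {\it Sturm-Liouville Operators and
Applications}, Birkh\"auser, 1986.
\bibitem{sim} B. Simon, A new approach to inverse spectral theory, I.
Fundamental formalism, {\it Ann. of Math.} {\bf 150} (1999), 1029--1057.
\bibitem{trace} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., 2005.
\end{thebibliography}

\end{document}
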